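\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\proj}{proj}
\newcommand{\bd}{\partial}
\newcommand{\elem}{\preccurlyeq}

\begin{document}
\title{On the model theory of open buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that open buildings have a complete, decidable and stable theory for a large class of Coxeter groups of arbitrary rank, which contains the dihedral groups, the right-angled groups and the reflection groups of all Euclidean and hyperbolic polygons.
\end{abstract}

\maketitle

\section{Introduction}

Buildings were invented by Tits as the geometries on which groups of Lie type act. A building with Coxeter system $(W,S)$ can be viewed as a graph with one type of vertices for each generator, whose residues of type $\{s,t\}$ are generalized $m_{st}$-gons. The thick irreducible spherical buildings of rank at least $3$ all come from algebra. The free constructions of Hall \cite{Hall} and Tits \cite{Tits} show that nothing of the kind holds in rank $2$. Ronan \cite{Ronan} found that this freedom persists in any rank as long as there are no spherical residues of rank $3$; see also \cite{PQ2}.

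The model theory of freely constructed buildings is understood in two extreme cases. In rank $2$, Hyttinen and Paolini \cite{HP} for $n=3$, and Ammer and Tent \cite{AT} in general, proved that open generalized $n$-gons have a complete, decidable, strictly stable theory. For right-angled diagrams, where no $n$-gons with $3\le n<\infty$ occur, Baudisch, Martin-Pizarro and Ziegler \cite{BMZ} obtained complete $\omega$-stable theories, extending the work on free pseudospaces in \cite{BP,Tent}. Paolini and Quadrellaro \cite{PQ} treat open incidence structures of rank $2$ axiomatically and name higher rank, and buildings in particular, as the next step.

Here we define open buildings of any finite rank. We prove that they exist, and that their theory is complete, decidable and stable (Proposition~\ref{exist}, Theorems~\ref{complete} and~\ref{stable}), whenever
\begin{itemize}
\item[(W1)] any three distinct generators which generate a finite group commute;
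\item[(W2)] there are no $t,s,r,r'\in S$ with $m_{ts}=m_{rr'}=3$, $m_{sr}\in\{6,7\}$ and $m_{tr}=2$.
\end{itemize}
Both conditions hold in the two known cases. They also hold for every infinite Coxeter group of rank $3$, for every diagram with all $m_{st}\geq 3$, and for the reflection group of every Euclidean or hyperbolic polygon. In particular we obtain stable, decidable Euclidean buildings of types $\tilde A_2$, $\tilde C_2$ and $\tilde G_2$ whose polygons are open. Subdiagrams $A_3$, $B_3$ and $H_3$ have to be excluded. We do not know whether the remaining restrictions are needed (Remark~\ref{limits}).

We use the HF-orders of Siebenmann \cite{Sieb}, and we count types with them as in \cite{HP,PQ}. Our loose ends in residues of higher rank, and the splitting of a step in such a residue into steps in smaller ones, are modelled on \cite{BMZ}. The new difficulty is the following. In rank $2$ a finite open configuration can be taken apart by deleting loose ends and clean arcs. In higher rank, deleting a vertex may force us to add others, and it is not clear that this ever stops. We prove that it does by moving finitely many tokens along walls and using that two walls cannot cross twice.

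\section{Open buildings}

We fix a Coxeter system $(W,S)$ of finite rank satisfying (W1) and (W2), and refer to \cite{AB,RonanBook} for residues and projections. Types $s,t\in S$ are \emph{adjacent} if $m_{st}\ge3$. For $K\subseteq S$ let $\bd K$ be the set of types outside $K$ adjacent to a type in $K$, and put $K^\perp=S\setminus(K\cup\bd K)$.

Our language has a predicate for each type and a reflexive symmetric incidence relation. Distinct vertices of the same type are never incident. A \emph{flag} is a set of pairwise incident vertices, and a \emph{chamber} is a flag of type $S$. For a flag $E$ we write $E|J$ for its part with types in $J$ and $E_r$ for its vertex of type $r$.

\begin{df}
A \emph{cell} $C=(K,F)$ is given by a nonempty connected set $K\subseteq S$ and a flag $F$ of type $\bd K$, its \emph{boundary} $\bd C$. The vertices of $C$ are those incident with $F$ and of type in $K$. The vertices incident with $F$ and of type outside $K$ form the set $D(C)\supseteq F$. The \emph{rank} of $C$ is $|K|$. We call $C$ a \emph{panel} if $|K|=1$, a \emph{polygon} if $K=\{s,t\}$ with $m_{st}<\infty$, and \emph{large} otherwise.

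If $R$ is a polygon of type $\{s,t\}$ and $x\in R$ has type $t$, then $R_x$ denotes the panel $(\{s\},(\bd R\cup\{x\})|\bd s)$. These are the \emph{panels of} $R$, and $R_x,R_y$ are \emph{opposite} if $x,y$ are. A \emph{wall} is a sequence $R_0,P_1,R_1,\dots,P_n,R_n$ with $n\ge1$, where $P_i$ is a panel of the two distinct polygons $R_{i-1},R_i$, and $P_i,P_{i+1}$ are opposite in $R_i$ for $0<i<n$.
\end{df}

\begin{df}
A \emph{$W$-geometry} is a structure satisfying the following first-order conditions.
\begin{itemize}
\item[(G1)] Every flag lies in a chamber and every panel is infinite.
\item[(G2)] Every vertex of a cell $C$ is incident with every vertex of $D(C)$.
\item[(G3)] Every polygon of type $\{s,t\}$ is a generalized $m_{st}$-gon.
\item[(G4)] A vertex incident with two distinct vertices of a panel $P$ lies in $D(P)$.
\item[(G5)] Two walls with the same first and the same last polygon have the same first panel.
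\end{itemize}
\end{df}

\begin{remark}\label{basic}
Let $R$ be a polygon of type $\{s,t\}$ in a $W$-geometry. By (W1) we have $\{s,t\}^\perp=\emptyset$. Hence $D(R)=\bd R$, and the edges of $R$ correspond to the chambers containing $\bd R$. By (G2) the vertices of $R_x$ are the neighbours of $x$ in $R$. If $P,P'$ are panels of $R$ of different types, then $D(P)\cap D(P')=\bd R$. Note also that by (W1), $m_{ts}=3$ and $m_{tr}=2$ imply $m_{sr}\ge 6$.
\end{remark}

\begin{lem}
A building of type $(W,S)$ with infinite panels is a $W$-geometry.
\end{lem}

\begin{proof}
Conditions (G1)--(G3) are standard. For (G4) let $x$ be incident with $a\neq b$ in a panel $P$ of type $t$. Choose $t$-adjacent chambers $z\ni a$, $z'\ni b$ containing $\bd P$, and let $y,y'$ be their projections to the residue of $x$. Then $a\in y$ and $b\in y'$, so $y,y'$ are $t$-adjacent. The Weyl distances $w=\delta(z,y)$ and $w'=\delta(z',y')$ lie in $W_{S\setminus t}$ and satisfy $wt=tw'$. Hence $w\in W_{S\setminus t}\cap tW_{S\setminus t}t=W_{t^\perp}$, and $y$ contains $\bd P$.

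For (G5) consider first a chamber $c$ and a panel $P$ of type $s$. The chambers containing $\bd P$ form a product $P\times Q$, where $Q$ has type $s^\perp$. Let $(p_c,q_c)$ be the projection of $c$ to it. If $P=R_x$, the chambers of $R$ through $x$ form a set $P\times\{q\}$, to which $c$ projects at $(p_c,q)$. Say that $R$ \emph{descends} at $P$ if $x$ is opposite a vertex of the edge $\proj_Rc$. In that case, for $p\ne p_c$, both types of $R$ are right descents of $\delta(c,(p,q))$. Descent sets generate finite groups, so by (W1) there is no further descent. Thus $q=q_c$ and the type of $R$ is determined. So at most one polygon descends at $P$, and none does if $c\supseteq\bd P$.

Given a wall $R_0,P_1,\dots,R_n$, take distinct chambers $c,c'$ of $R_0$ containing $\bd P_1$. Suppose that they project to distinct vertices of $P_i=(R_i)_x$ and that $R_i$ does not descend at $P_i$; this holds for $i=1$. Their projections to $R_i$ are then distinct edges whose common vertex is equal or opposite to $x$, hence equal to $x$. If $i<n$, it follows that $c,c'$ project to distinct vertices of $P_{i+1}$ and that $R_i$ descends at $P_{i+1}$, so $R_{i+1}$ does not. By induction the residue $\proj_{R_n}R_0$ contains two chambers through $\bd P_n$. Also $R_n\ne R_0$, since otherwise $n\geq 2$ and $R_{n-1}$ would descend at $P_n=P_1$.

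If a second wall from $R_0$ to $R_n$ had a different last panel, then $\proj_{R_n}R_0=R_n$, so the two residues would be parallel. The longest Weyl distance between their chambers would have as right descents both types of $R_n$ and also a right descent of the shortest one, contrary to (W1). Reversing the walls gives (G5).
\end{proof}

The next definition extends the notion of an open polygon to higher rank.

\begin{df}\label{HF}
An \emph{HF-order} on a $W$-geometry $M$ is a partition of $M$ into linearly ordered \emph{blocks}, each equipped with data of one of the following two kinds.
\begin{enumerate}
\item A \emph{loose end} is a single vertex $u$ with a cell $C\ni u$. Its \emph{base} is $\bd C$ and its only \emph{base cell} is $C$.
\item A \emph{clean arc} is a set $\{u_1,\dots,u_{m-2}\}$ with an $m$-gon $R$ and a path $u_0,\dots,u_{m-1}$ in $R$. Its \emph{base} is $\bd R\cup\{u_0,u_{m-1}\}$ and its \emph{base cells} are $R$, $R_{u_0}$ and $R_{u_{m-1}}$.
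\end{enumerate}
We require that each block comes after its base, and that
\begin{itemize}
\item[(HF)] if $\beta$ is the latest block meeting a flag $E$, then $E\cap\beta\subseteq P$ and $E\setminus\beta\subseteq D(P)$ for some base cell $P$ of $\beta$.
\end{itemize}
An \emph{ordered model} is a $W$-geometry with an HF-order. A building with infinite panels is \emph{open} if it has an HF-order, and \emph{free} if it has one which is a well-order.
\end{df}

In rank $2$, having an HF-order is equivalent to being open in the usual sense, see \cite{HP,AT,PQ}. Initial segments are always unions of blocks, and we write $M_{\le\beta}$ and $M_{<\beta}$ for those determined by a block $\beta$. A union of blocks is \emph{closed} if it contains the bases of its blocks.

\begin{df}
Let $T_W$ be the set of sentences in the language of incidence which hold in all ordered models.
\end{df}

With symbols for the order and the bases, the ordered models form a recursively axiomatized class. So $T_W$ is recursively enumerable, and each of its models has an elementary extension carrying an HF-order. The symbol $\elem$ always refers to the language of incidence.

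\begin{prop}\label{exist}
There is a countable free building of type $(W,S)$.
\end{prop}

\begin{proof}
We consider connected, simply $2$-connected chamber systems over $S$ with two properties. Each residue of disconnected type is the direct product of residues of its component types. Each residue of type $\{s,t\}$ with $m_{st}\ge3$, viewed as a graph whose edges are chambers, has no cycle of length less than $2m_{st}$. We start from a single chamber and use two operations.

\emph{Copying at $(x,s)$.} Let $Q$ be the $s^\perp$-residue of the chamber $x$. Add a copy $Q'$ of $Q$ with its $s^\perp$-adjacencies, and put each $q'\in Q'$ into the $s$-adjacency class of $q$. Galleries in $Q'$ can be pushed into $Q$ across squares, so simple $2$-connectedness persists. Consider a residue of type $J_1\cup J_2$ with $J_2\subseteq J_1^\perp$. If $s\notin J_1\cup J_2$, it is old or a copy of an old residue. If $s\in J_1$, then $Q$ is a union of $J_2$-residues and only the first factor grows. Residues of connected rank $2$ type either gain pendant edges or are unchanged, copies of old residues, or stars.

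\emph{Closing.} Let $a,b$ be vertices at distance $m+1$ in the graph of an $\{s,t\}$-residue, where $3\le m=m_{st}<\infty$. By copying $m-2$ times attach a path $x_1,\dots,x_{m-2}$ of chambers at $a$, and by copying once attach a chamber $x_{m-1}$ at $b$. The last two chambers arise by copying with the same type, say $s$. Declare them $t$-adjacent. The new cycles in the $\{s,t\}$-residue have length at least $2m$, and simple $2$-connectedness persists. Every set of types containing $s$ and $t$ is connected. If $t\in J$ and $s\notin J$, we have joined two distinct $J$-residues by a single adjacency, which creates no cycle. In both of them the $t^\perp$-adjacencies are trivial, because $\{s,t\}^\perp=\emptyset$. So both properties are preserved.

Perform these operations in a sequence of length $\omega$, so that every adjacency class becomes infinite and no pair remains at distance $m+1$. In the union $\Delta$ the $\{s,t\}$-residues are generalized $m_{st}$-gons, and by (W1) the spherical residues of rank $3$ are products of three sets, hence buildings. By Tits' theorem (\cite{TitsLocal}, see \cite[Chapter 4]{RonanBook}), a connected, simply $2$-connected chamber system with these two properties is a building.

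The vertices of $\Delta$ are its residues of corank $1$. Copying creates one vertex, closing creates $m-2$, and neither identifies old vertices. We take these sets as blocks. They are preceded by the vertices of the first chamber, which are loose ends in any order. The old vertices of a new chamber always lie in an old chamber. Hence a flag with latest block $\beta$ lies in a chamber created together with $\beta$. That chamber contains the boundary of a base cell $P$ of $\beta$ and has its new vertices in $P$. This is (HF).
\end{proof}

For the rest of this section $M$ is an ordered model.

\begin{lem}\label{reorder}
Let $A\subseteq M$ be closed.
\begin{enumerate}
\item Moving the blocks of $A$ to the front yields an HF-order with the same bases.
\item If $y\in A$ is incident with an earlier vertex $x\notin A$, then $x\in D(C)$ for a cell $C\ni y$ whose boundary lies in $A$ and is earlier than $x$.
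\end{enumerate}
\end{lem}

\begin{proof}
Let $E\not\subseteq A$ be a flag and $\beta$ the latest block meeting $E\setminus A$. Consider pairs consisting of a set $L\subseteq S$ and a flag $E'$ such that
\begin{itemize}
\item $E'\setminus A=E\setminus A$;
\item $E'$ has no type in $L$ and all types in $\bd L$, and $E'|\bd L\subseteq A$;
\item each vertex of $E\setminus E'$ has its type in $L$ and is incident with $E'$.
\end{itemize}
The pair $(\emptyset,E)$ is one of them. Choose one with $L$ maximal, let $\gamma$ be the latest block meeting $E'$, and let $P=(K,F)$ be the base cell given by (HF).

Suppose that $\gamma\ne\beta$. Then $\gamma\cup F\subseteq A$. The vertices of $F$ with types outside $L$ are incident with $E'$, and so by (G2), applied to the components of $L$, with $E\setminus E'$. Hence $L\cup K$ and $(E'\setminus\gamma)\cup F|(\bd K\setminus L)$ contradict the maximality of $L$.

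So $\gamma=\beta$. For $E=\{x,y\}$ this gives (2). Since $E'|\bd L\subseteq D(P)$, the connected set $K$ avoids $\bd L$, and since it contains a type of $E'$ we get $K\subseteq L^\perp$. So $F$ has no type in $L$, and as before it is incident with $E\setminus E'$. Thus $E\setminus\beta\subseteq D(P)$, which proves (1).
\end{proof}

Note also that the HF-order on an initial segment may be replaced by any other system of blocks and bases satisfying the conditions of Definition~\ref{HF} there.

\begin{lem}\label{trace}
Let $\beta$ be the latest block meeting the boundary of a cell $C$, and put $T=C\cap M_{\le\beta}$. If $\beta$ is a clean arc, use the notation of Definition~\ref{HF} and put $G=\bd R$.
\begin{enumerate}
\item If $C$ is a panel and $|T|\ge2$, then $\beta$ is a clean arc, $C=R_{u_i}$ and $T=\{u_{i-1},u_{i+1}\}$ for some $u_i\in\beta$. Every vertex of $M_{<\beta}$ incident with $u_{i-1},u_i,u_{i+1}$ lies in $G$.
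\item If $C$ has rank at least $2$, then $T$ is empty or connected.
\item If $C$ is an $n$-gon, then $T$ is empty, a star, or a union of two stars with one common leaf. Its diameter is $4$ only if $m=3$, $n\ge 6$ and the stars have centres $u_0,u_2$. Its diameter is less than $n$, except in the following case, up to reversing the arc: $n=3$, $m\ge6$, $u_1\in\bd C\subseteq G\cup\{u_1\}$, and $T$ consists of a star with centre $u_0$ and an edge from one of its leaves $G_r$ to $u_2$.
\end{enumerate}
\end{lem}

In the last case we call the triangle $C$ \emph{exceptional}.

\begin{proof}
Let $K$ be the type of $C$ and let $u\in\bd C\cap\beta$ have type $s$. Suppose first that $u$ is a loose end with cell $P=(K',F)$, so that $T\subseteq D(P)$. If $K$ meets $\bd K'$, then $T$ is a cone over a vertex of $F$. Otherwise $K\subseteq K'$ and $T=\emptyset$.

Now let $u=u_i$, and let $t$ be the other type of $R$. Put $D^\pm=G\cup\{u_{i\pm1}\}$ if $u_{i\pm1}\in\beta$, and $D^\pm=D(R_{u_{i\pm1}})$ otherwise. By (HF), each flag of $M_{\le\beta}$ through $u$ lies in $\{u\}\cup D^-$ or in $\{u\}\cup D^+$. Moreover $D^-\cap D^+=G$; for $m=3$ this follows from (G4) and Remark~\ref{basic}.

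If $K$ contains a type $r\in\bd s\setminus\{t\}$, then $T$ is a cone over $G_r$. Otherwise $t\in K$, and $T$ is the union of at most two cones, one over $u_{i\pm1}$ for each sign with $\bd C\setminus\{u\}\subseteq D^\pm$. If both occur, then $\bd C\subseteq G\cup\{u\}$ and they meet exactly in $G|K$. This proves (1) and (2).

For (3) it remains to consider $K=\{t,r\}$ with $m_{sr}=2$. The cones are stars, and a star is a single edge if its centre lies in $\beta$. By Remark~\ref{basic}, if one of $m,n$ is $3$, the other is at least $6$. The assertions follow.
\end{proof}

\begin{cor}\label{peak}
Let $\Gamma$ be a finite graph with a locally injective map to a polygon $C$. Suppose that the latest block $\beta$ meeting its image is later than $\bd C$, and that all vertices of $\Gamma$ over $\beta$ have valency at least $2$. Then $\beta$ is a clean arc of $C$, the vertices over $\beta$ have valency $2$, and $\Gamma$ contains a copy of the arc with its two ends.
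\end{cor}

\begin{proof}
Apply Lemma~\ref{trace}(1) to the panels $C_x$ with $x\in\beta$ in the image of $\Gamma$.
\end{proof}

Together with Lemma~\ref{trace}(3), this shows that every polygon of $M$ is open in the sense of \cite{AT}.

\section{Elementary substructures}

We first show that loose ends can always be found in elementary extensions.

\begin{lem}\label{generic}
Let $N$ be an ordered model, $C=(K,F)$ a cell of $N$ and $q\in K$. There is an ordered model $N'\succcurlyeq N$ which begins with $N$, with its given order and bases, followed by a loose end of type $q$ with cell $C$.
\end{lem}

\begin{proof}
An ordered model is closed in each of its ultrapowers, so by Lemma~\ref{reorder} we may always move $N$ to the front. We use induction on $|K|$.

Let $C$ be a panel, and take a new vertex $b_0\in C$ in an ultrapower of $N$. If $q$ is not a type of any polygon, then by (HF) $b_0$ is a loose end with cell $C$, and $N\cup\{b_0\}$ is closed. Otherwise write $C=R_{p_0}$ for an $m$-gon $R$ of $N$ with boundary $G$. In $N$ choose $p_2\in R$ at distance $2$ from $p_0$, and distinct $p_1,p_3$ opposite both of them. Read the indices of the $p_i$ modulo $4$. For $i\in\mathbb Z$ there are unique neighbours $b_i$ of $p_i$ such that $b_i$ and $b_{i+1}$ are joined by a path $\gamma_i$ of length $m-2$. They are interdefinable over $N$, so none of them lies in $N$.

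By Corollary~\ref{peak} applied to the path $p_i,\gamma_i,p_{i+1}$, either $\gamma_i\setminus\{b_i\}$ is a clean arc with ends $b_i,p_{i+1}$, or $\gamma_i\setminus\{b_{i+1}\}$ is one with ends $p_i,b_{i+1}$. We say that $i$ goes \emph{up} or \emph{down}, respectively. If $i$ went up and $i+1$ went down, the two blocks would coincide. Then $b_i=b_{i+2}$ would be the common neighbour of $p_i$ and $p_{i+2}$, which lies in $N$. So, after reversing the indices if necessary, all $i\ge0$ go up.

Pass to a further ultrapower and shift the indices by a nonstandard multiple of $4$. We obtain a chain $(\gamma_i)_{i<0}$ in which every $i$ goes up. The set $X=N\cup\bigcup_{i<0}\gamma_i$ is closed, and $X\setminus N$ is an induced path ending at $b_0$.

Let $E\subseteq N$ be a flag incident with $x\in\gamma_i\setminus\{b_i\}$. We claim that either $E\subseteq G$, or $x=b_{i+1}$ and $E\subseteq D(R_{p_{i+1}})$. By (HF) the only other possibility is $E\subseteq D(R_{b_i})$. But then $E$ is incident with $b_i$, so $E\subseteq D(P)$ for a base cell $P\ni b_i$, and $E\subseteq G$ by Remark~\ref{basic}. The claim and the same remark show that $E\subseteq G$ whenever $E$ is incident with an edge of $X\setminus N$.

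Consequently (HF) also holds if we order $X$ as follows: first $N$, then $b_0$ as a loose end with cell $C$, then the clean arcs $\gamma_i\setminus\{b_{i+1}\}$ for $i=-1,-2,\dots$. Move $X$ to the front and use this order on it.

Now let $|K|\ge2$. Choose distinct $s,s'\in K$ with $s'\ne q$ such that $K\setminus\{s\}$ and $K\setminus\{s'\}$ are connected. For $y\in C$ of type $s$ or $s'$ let $C_y$ be the cell on the remaining types of $K$ with boundary in $F\cup\{y\}$. By induction we can build an elementary chain whose union contains an infinite path in $C$, with types alternating between $s$ and $s'$, in which the successor of each $y$ is a loose end with cell $C_y$. Take an ultrapower and apply the induction hypothesis once more. We get a closed set $X=N\cup\{y_i:i\le0\}$ in which each $y_i$ is a loose end with cell $C_{y_{i-1}}$, and $y_0,y_{-1},y_{-2},\dots$ have types $q,s',s,s',\dots$.

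Let $x\in X$ be an earlier neighbour of $y_i$ other than $y_{i-1}$. Then $x\in D(C_{y_{i-1}})$, so its type is outside $K$ and $x\in N$. As $x$ is incident with $y_{i-1}$, also $x\in D(C_{y_{i-2}})$, whence $x\in D(C)$. So we may reorder $X$ as $N,y_0,y_{-1},\dots$. Here $y_0$ has cell $C$, and each other $y_i$ has the smallest cell containing it with boundary in $F\cup\{y_{i+1}\}$.
\end{proof}

The main step is the following proposition, which is proved in Section~\ref{last}. By a \emph{common initial segment} of two ordered models we mean a common substructure, possibly empty, which is an initial segment of each. The two orders on it may differ.

\begin{prop}\label{finite}
Let $A$ be a common initial segment of the ordered models $M$ and $M'$, and let $Y\subseteq M$ be finite. Then there are an ordered model $N\succcurlyeq M'$, which begins with $A$ as $M'$ does, and an embedding $f:Y\to N$ fixing $Y\cap A$, with the following property. If a block of $M\setminus A$ and its base lie in $Y$, then $f$ maps them onto a block of $N$ and its base.
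\end{prop}

\begin{thm}\label{types}
Every isomorphism between closed subsets of ordered models is an elementary map.
\end{thm}

\begin{proof}
By Lemma~\ref{reorder} we may assume that the map is the identity on a common initial segment $A$ of $M$ and $M'$. Take an ultraproduct of the models given by Proposition~\ref{finite}, as $Y$ increases to $M$. We get an ordered model $M_1\succcurlyeq M'$ and an embedding of $M$ into $M_1$ over $A$ with closed image. So we may regard $M_0=M$ as an initial segment of $M_1$.

Now $M_0$ is a common initial segment of $M_1$ and $M_0$. The same argument makes $M_1$ an initial segment of some $M_2\succcurlyeq M_0$. Continuing in this way we get a chain $M_0\subseteq M_1\subseteq\cdots$ with $M_i\elem M_{i+2}$. Its union is an elementary extension of both $M$ and $M'$ over $A$.
\end{proof}

\begin{cor}
If an ordered model $M$ is a closed subset of an ordered model $N$, then $M\elem N$. \qed
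\end{cor}

\begin{thm}\label{complete}
The theory $T_W$ is complete and decidable. In particular, all open buildings of type $(W,S)$ are elementarily equivalent.
\end{thm}

\begin{proof}
It is consistent by Proposition~\ref{exist} and complete by Theorem~\ref{types} applied to the empty set. Being recursively enumerable, it is decidable.
\end{proof}

\begin{thm}\label{stable}
The theory $T_W$ is stable. It is superstable if and only if $(W,S)$ is right-angled.
\end{thm}

\begin{proof}
It suffices to count types over an ordered model $M$. Let $N$ be an $|M|^+$-saturated elementary extension in the language with order and bases. Then $M$ is closed in $N$, and we move it to the front. Any $b\in N$ lies in a countable closed set $Y$. By Theorem~\ref{types} the type of $b$ over $M$ is determined by the isomorphism type of $(M\cup Y,b)$ over $M$.

By Lemma~\ref{reorder}(2), a vertex $y\in Y\setminus M$ is incident with $x\in M\setminus Y$ if and only if $x\in D(C)$ for some cell $C\ni y$ with boundary in $Y\cap M$. So this isomorphism type depends only on the countable set $Y\cap M$ and the isomorphism type of $(Y,b)$ over it. Hence there are at most $|M|^{\aleph_0}$ types over $M$.

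If $3\le m_{st}<\infty$ for some $s,t$, then $T_W$ interprets an open generalized polygon, which is not superstable by \cite{AT}. Otherwise Proposition~\ref{exist} yields the unique countable right-angled building of this type with infinite panels, which is $\omega$-stable by \cite{BMZ}.
\end{proof}

\begin{remark}\label{limits}
Thick buildings of type $H_3$ do not exist \cite{Tits}, and the planes in those of type $A_3$ or $B_3$ are Moufang and hence not open. So no open building has such a subdiagram. The cases we leave undecided are the diagrams with a subdiagram $A_1\times I_2(m)$, $3\le m<\infty$, and those violating (W2). Condition (W2) is used only in Case~2 of Lemma~\ref{polygon}.
\end{remark}

\section{Open vs.\ locally free}\label{last}

It remains to prove Proposition~\ref{finite}. Fix $M$, $M'$ and $A$ as in its statement. We will take a finite configuration in $M$ apart, from the latest block downwards, and then rebuild it freely over $A$ in an elementary extension of $M'$.

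\begin{df}
A \emph{pattern} is a finite graph, whose vertices and edges we call \emph{nodes} and \emph{bonds}, with the following data. Each node $h$ carries a chamber $z_h$ of $M$. Each bond has a \emph{label} $K\subseteq S$, empty or connected, and the chambers at its ends agree outside $K$. If $K\ne\emptyset$, the \emph{cell} of the bond is $(K,z_h|\bd K)$, where $h$ is either end.

A \emph{slot} of type $r$ is a connected component of the graph obtained by deleting the bonds whose label contains $r$. All its chambers have the same vertex of type $r$, the \emph{value} of the slot. The slot is \emph{bound} if it contains a bond whose label $K$ satisfies $r\in\bd K$. The pattern lies \emph{over} an initial segment $X\supseteq A$ of $M$ if all bound slots have their values in $X$, that is, if the boundaries of all its cells lie in $X$.
\end{df}

\begin{df}
A \emph{lift over $X$} of such a pattern consists of
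\begin{itemize}
\item an ordered model $N\succcurlyeq M'$ which begins with $A$ as $M'$ does, and an initial segment $B\supseteq A$ of $N$;
\item a map $\rho:B\to X$ which preserves types and incidence, is the identity on $A$, and satisfies $\rho^{-1}(A)=A$;
\item for each slot with value $x\in X$, a vertex in $\rho^{-1}(x)$, such that the vertices assigned to the slots at any one node form a flag.
\end{itemize}
\end{df}

A pattern over $A$ has the trivial lift over $A$, with $N=M'$ and $B=A$.

\begin{lem}\label{extend}
Suppose that a lift over $X$ has been defined only on some of the slots, among them all bound ones. Then it extends to any further slot with value in $X$, by adding one loose end to $B$ in an elementary extension of $N$.
\end{lem}

\begin{proof}
Let the slot have type $r$ and value $x$, and let $h$ be one of its nodes. Let $K$ be the component of $r$ in the set of types not yet lifted at $h$. If a bond of the slot at $h$ has label $K'$, then $K$ avoids $\bd K'$, so $K\subseteq K'^\perp$. Hence all nodes of our slot have the same slots of types in $K\cup\bd K$. The lifts of those of types in $\bd K$ bound a cell $\tilde C$ of $N$.

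By Lemmas~\ref{generic} and~\ref{reorder} we may add to $B$ a loose end $\tilde x$ of type $r$ with cell $\tilde C$. Assign it to the slot and put $\rho(\tilde x)=x$. By (G2) we have flags at all nodes. The neighbours of $\tilde x$ in $B$ lie in $D(\tilde C)$, so by (G2) their images are incident with $x$.
\end{proof}

Now let $\beta$ be a block outside $A$, and consider a pattern over $X=M_{\le\beta}$. We use two kinds of moves. For both, a lift over $X$ of the new pattern yields one of the old pattern.

A \emph{refinement} adds bonds, or replaces a bond by a path of bonds whose labels are contained in its label, so that the result still lies over $X$. Each old slot lies in a new one, so lifts pull back. In particular we may, and always will, give the label $\emptyset$ to a bond whose ends carry the same chamber.

For an \emph{exchange}, let $h$ be a node and $L$ a connected set of types with $z_h|\bd L\subseteq X$. Suppose that the slots at $h$ with types in $L$ are not bound and have values outside $M_{<\beta}$. Every bond at a node of these slots has a label which contains $L$ or lies in $L^\perp$, so they all have the same nodes. We replace their values by any flag of type $L$ in the cell $(L,z_h|\bd L)$. By (G2) this gives a pattern, and its bonds have the same cells as before. To recover a lift of the old pattern, discard the lifts of these slots and use Lemma~\ref{extend}.

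The following bookkeeping will show that our process ends.

\begin{df}
A \emph{token} is a pair of distinct vertices in a panel. We say that it lies in that panel and has its type. A step in a gallery is \emph{paid} if the two vertices it interchanges form a token in the corresponding panel.

A vertex $x$ of type $s$ in a polygon $C$ of type $\{s,r\}$ is \emph{special} for $C$ if $\{x\}$ is a clean arc in a triangle of type $\{s,t\}$ with $m_{tr}=2$. In that case $m_{sr}\ge6$.

A \emph{token system} for a pattern over $X$ is a finite family of tokens with the following property. If the cell $C$ of a bond is a panel or a polygon, then the chambers at its ends are joined by a gallery using only the types of $C$, in which each step is paid or turns about a vertex outside $X$ that is special for $C$.
\end{df}

Every pattern has a token system, by (G3). It remains one if $X$ is replaced by a smaller initial segment over which the pattern lies.

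Let $C$ be a polygon of the pattern and let $x\in C\setminus X$ not be special for $C$. Then
\begin{equation}\label{private}
\text{the tokens in $C_x$ are used only for bonds with cell $C$.}
\end{equation}
Indeed, $C_x$ is not the cell of a bond, since $x\in\bd C_x$. If it is a panel of another polygon $C'$ of the pattern, then $x\in C'$, and $C'$ has the same type $\{s,r\}$ as $C$, where $s$ is the type of $x$. The two boundaries differ at some type $t\in\bd s\cap r^\perp$. So $x$ has two earlier neighbours of type $t$. By (HF), $\{x\}$ is a clean arc in a triangle of type $\{s,t\}$, and $x$ is special.

\begin{lem}\label{polygon}
Consider a pattern over $X=M_{\le\beta}$ with a token system, and an $n$-gon $C$ of the pattern whose boundary meets $\beta$. If $C$ is not exceptional, put $T=C\cap X$. If it is, put $T=C\cap M_{<\beta}$, and assume that \eqref{private} holds for $x=u_2$ and that every end of a bond with cell $C$ at which $u_2$ is bound contains a vertex of $T$.

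By exchanges and refinements we can replace the bonds with cell $C$ by bonds with cells $C_x$, $x\in T$, or with empty label. The token system can be adjusted so that one of the following holds.
\begin{enumerate}
\item[(a)] No token is changed.
\item[(b)] The number of tokens decreases.
\item[(c)] We have $n\le4$. Some tokens move from panels of $C$ to opposite panels, two of them arrive in distinct panels, and all other tokens are unchanged.
\item[(d)] We have $n=6$, and $C$ has type $\{s,r\}$ where $s$ lies on an edge of the diagram with label $3$ and $r$ does not. Tokens of type $s$ behave as in {\rm(c)}, tokens of type $r$ may move to other panels of type $r$, and all other tokens are unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{trace}, $T$ is empty or a tree of diameter less than $n$. Call the vertices of $C\setminus T$ \emph{high}. Fix a gallery as in the definition of a token system for each bond with cell $C$. Take the edges of $C$ which occur in these galleries and have a high vertex. Glue two of them at a common high vertex whenever one of the galleries steps from one to the other. We call the components of the resulting graph \emph{pieces}. They map locally injectively to $C$, and their vertices over $T$ are leaves. A high vertex of valency $d$ which is not special accounts for at least $d-1$ tokens, and different vertices account for different tokens.

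Choose an edge in each piece, meeting $T$ if possible. If an end of a bond with cell $C$ contains no vertex of $T$, move it to the chosen edge of its piece by an exchange. This affects only bonds whose cell is $C$ or large. If the piece does not meet $T$, both ends of the bond now carry the same chamber.

Consider a piece with $k\ge2$ leaves over $T$. Choose a subtree $\Gamma$ with exactly these leaves, and let $T'$ be the subtree of $T$ spanned by their images. Let $e$ and $e'$ be the numbers of edges of $\Gamma$ and $T'$. Remove the tokens accounted for by the high vertices of $\Gamma$, which is allowed by \eqref{private}. At each $x\in T'$, connect all edges of $T'$ and of $\Gamma$ at $x$ by a minimal number of new tokens in $C_x$. This takes $e'+k-1$ tokens.

Once this is done for all pieces, each gallery can be rerouted so that all its steps are paid and turn about vertices of $T$. We refine the bonds along these galleries. If no piece has $k\ge 2$ we are in case (a). It remains to compare the two numbers of tokens for a piece with $k\ge2$.

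\emph{Case 1: no high vertex of $\Gamma$ is special.} We have removed $e-1$ tokens. Order the leaves of $\Gamma$ cyclically by a planar embedding. Let $\ell_i$ and $d_i$ be the distances of consecutive leaves in $\Gamma$ and in $T$. Since $C$ has girth $2n$, we have $\ell_i+d_i\ge2n$. Also $\sum\ell_i=2e$ and $\sum d_i\ge2e'$. Hence
\[e-e'\ \ge\ \sum_{i=1}^k(n-d_i)\ \ge\ k,\]
and the number of tokens does not increase.

Suppose that it stays the same. Any two leaves are consecutive in some planar embedding, so they have distance $n+1$ in $\Gamma$ and $n-1$ in $T$. By Lemma~\ref{trace}(3), $n\le4$. If $k=2$, then $\Gamma\cup T'$ is a $2n$-cycle, and the $n$ inner vertices of $\Gamma$ are opposite the $n$ vertices of $T'$. If $k\ge3$, then $n=3$, the tree $T'$ is a star with $k$ leaves, and $\Gamma$ consists of $k$ legs of length $2$ issuing from a centre. Move the $k-1$ tokens at this centre to the centre of $T'$, and the token in the middle of each leg to the end of the next leg. In both cases the tokens move as in (c).

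\emph{Case 2: some high vertex of $\Gamma$ is special.} Then $n\ge6$. By Corollary~\ref{peak}, $\Gamma$ contains a clean arc of $C$ made of high vertices of valency $2$. Delete it and repeat the argument in the subtrees spanned by the leaves on either side. We find $k-1$ disjoint such arcs. Their vertices are not special, so we have removed at least $(n-2)(k-1)$ tokens. By Lemma~\ref{trace}(3), $e'\le k+2$, so we have added at most $2k+1$. The number therefore decreases unless $k=2$ and $n\in\{6,7\}$.

In this last case let $s$ be the type of a special vertex and $r$ the other type of $C$. By (W2), $r$ lies on no edge with label $3$, so no vertex of type $r$ is special. The path $\Gamma$ has length $e\ge2n-e'$, and its clean arc has at least two vertices of type $s$. So we have removed at least $\lfloor(e-1)/2\rfloor+2$ tokens and added $e'+1\le5$. As $e\equiv e'\pmod 2$, the number decreases unless $n=6$, $e'=4$, $e=8$ and exactly five tokens were removed.

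Then $\Gamma\cup T'$ is a $12$-cycle. By Lemma~\ref{trace}(3) the centres of the two stars of $T$ have a type on an edge with label $3$, so the ends of $T'$ have type $r$. The three inner vertices of $\Gamma$ of type $r$ carry tokens of type $s$, and they are opposite the three vertices of $T'$ of type $r$. Move these tokens accordingly, and use the other two, which have type $r$, for the remaining two vertices of $T'$. This is (d).
\end{proof}

\begin{lem}\label{level}
A pattern over $X=M_{\le\beta}$ with a token system can be transformed into a pattern over $M_{<\beta}$ with a token system, such that a lift over $M_{<\beta}$ of the latter yields a lift over $X$ of the former. If no large cell of the pattern has a boundary meeting $\beta$, then no large cell is introduced, and tokens change only through Lemma~\ref{polygon}.
\end{lem}

\begin{proof}
Call a cell of the pattern \emph{critical} if its boundary meets $\beta$. We remove the critical cells in four steps.

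\emph{Step 1: large cells.} Let $C=(K,F)$ be a critical large cell of maximal rank. If $C\cap X=\emptyset$, exchanges make the two ends of each bond with cell $C$ equal. Otherwise use exchanges to make each such end contain a vertex of $C\cap X$. By Lemma~\ref{trace}(2), (G1) and (G2), the two ends are joined by a sequence of chambers which agree outside $K$, and in which consecutive ones share a vertex $x\in C\cap X$. We pass from one to the next by changing, one at a time, the components of $K$ minus the type of $x$. This refines the bond into bonds of smaller rank with boundaries in $X$. Repeat until no large cell is critical. If this step was not empty, choose a new token system.

\emph{Step 2: polygons.} Remove all critical polygons which are not exceptional, by Lemma~\ref{polygon}.

\emph{Step 3: panels and exceptional triangles.} Suppose that the cell of a bond is a critical panel, that its ends have the vertices $x\ne x'$ in this panel, and that $x\notin M_{<\beta}$ is not bound at its end. Exchange $x$ for $x'$, so that the label of the bond becomes empty. We call this a \emph{fold}. The token system remains valid, because $x$ and $x'$ are connected by tokens in the panel. Fold as long as possible.

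By Lemma~\ref{trace}(1), if a bond with a critical panel remains, then $\beta$ is a clean arc, the panel is some $R_{u_i}$, and the ends contain $u_{i-1}$ and $u_{i+1}$. We call such a bond a \emph{crossing at $u_i$}. Put $G=\bd R$.

\smallskip
\noindent\emph{Claim. Let $u_i,u_j\in\beta$ be neighbours, neither of which lies in the boundary of a polygon of the pattern. If there is a crossing at $u_i$, then its chambers contain $G$ and there is a crossing at $u_j$.}
\smallskip

Let $h$ be the end containing $u_j$. Since we cannot fold, the slot of $u_j$ at $h$ is bound, so it contains a crossing at $u_j$. Any other bond of this slot has a label disjoint from and not adjacent to the type of $u_j$. If that label is nonempty, then it is adjacent to the type of $u_i$ by Remark~\ref{basic}. At a node carrying $z_h$, the cell of such a bond would have $u_i$ in its boundary, which is impossible as the bond is not a crossing. So $z_h$ is also a chamber of a crossing at $u_j$, and it contains $\bd R_{u_i}\cup\bd R_{u_j}\supseteq G$. This proves the claim.

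Now let $C$ be a critical exceptional triangle, with the notation of Lemma~\ref{trace}(3). We check the two assumptions of Lemma~\ref{polygon}. As $m\ge6$, the claim applies to $u_2,u_3$. A bound slot with value $u_2$ contains a crossing at $u_2$, whose chambers contain $G_r$. No bond of that slot has $r$ in its label, since its cell would have $u_2$ in its boundary. So all chambers of the slot contain $G_r\in T$.

Further, the panel $C_{u_2}$ is not the cell of a bond. Any other polygon over $X$ of which it is a panel has $u_2$ or $u_3$ in its boundary, so none is left after Step~2. Thus \eqref{private} holds for $u_2$. We remove $C$ by Lemma~\ref{polygon}, fold again, and repeat until no polygon is critical.

\emph{Step 4: crossings.} If there is no crossing, the pattern lies over $M_{<\beta}$ and we finish by Lemma~\ref{extend}. Otherwise, by the claim, there is a crossing at every $u_i\in\beta$, and for $m\ge4$ all chambers of crossings contain $G$.

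For $m=3$ we arrange this as follows. Let $u_1$ have type $s$ and $u_0$ type $t$, and let $h$ be an end of a crossing. By Lemma~\ref{trace}(1), the vertices of $z_h\cap X$ with types other than $s,t$ lie in $G$. For each component $L$ of the set of types of $z_h\setminus X$, exchange $z_h|L$ for $G|L$. Here $L\subseteq t^\perp\subseteq\bd s$. An affected bond has a label containing $L$, and hence also $s$, since otherwise its cell would be critical. So its cell is large, or it is a polygon for which $u_1$ is special and in which the chamber has turned about $u_1$. The tokens therefore suffice over $M_{<\beta}$.

Now join any two ends of crossings which carry the same chamber by a bond with empty label. Relabel every crossing by the type of $R$. The result is a pattern over $M_{<\beta}$, with the same token system.

Consider a lift $(N,B,\rho)$ of it over $M_{<\beta}$. All ends of former crossings receive the same lift $\tilde G$ of $G$. Those containing $u_0$ receive the same lift $\tilde u_0$, and those containing $u_{m-1}$ the same lift $\tilde u_{m-1}$. By parity, the polygon of $N$ with boundary $\tilde G$ contains a path of length at most $m-1$ from $\tilde u_0$ to $\tilde u_{m-1}$. This path does not lie in $B$: otherwise $\rho$ would map it to a walk in $R$ from $u_0$ to $u_{m-1}$ avoiding $\beta$, contradicting the girth of $R$. By Corollary~\ref{peak} its interior is a clean arc $\tilde u_1,\dots,\tilde u_{m-2}$ of $N$ with base $\tilde G\cup\{\tilde u_0,\tilde u_{m-1}\}$. By Lemma~\ref{reorder} we may add this arc to $B$. Put $\rho(\tilde u_i)=u_i$, which preserves incidence by (HF) and (G2).

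In the pattern before relabelling, assign $\tilde u_i$ to every slot with value $u_i$ which contains an end of a crossing. Each node of such a slot is joined to such an end by bonds which change neither the type of $u_i$ nor any adjacent type. So by (G2) we have flags at all nodes. The other slots with values in $\beta$ are not bound, and we lift them by Lemma~\ref{extend}.
\end{proof}

Starting from any pattern, we apply Lemma~\ref{level} to the latest block $\beta$ which meets the boundary of one of its cells, and we repeat this as long as $\beta$ lies outside $A$. The blocks treated are strictly decreasing, but the order on $M$ need not be well-founded.

\begin{lem}\label{stop}
This process reaches a pattern over $A$ after finitely many rounds.
\end{lem}

\begin{proof}
Step~1 replaces a large cell by finitely many cells of smaller rank, and the other steps introduce no large cells. So Step~1 is empty from some round on. From a later round on the number of tokens is constant, so that only the cases (a), (c) and (d) of Lemma~\ref{polygon} occur. We can now follow the individual tokens.

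A polygon is removed only in the round of the latest block meeting its boundary, so it is removed at most once. Hence, as long as a token moves only to opposite panels, the polygons and panels it passes through form a wall. By (G5), two such tokens which leave a polygon in distinct panels are never again moved in a common polygon.

A token whose type lies on an edge with label $3$ moves only to opposite panels. It also keeps this property of its type, since types change only in triangles. Each occurrence of (d) sends two such tokens to distinct panels. There are only finitely many pairs of tokens, so (d) occurs finitely often. After that all tokens move only to opposite panels, and for the same reason (c) occurs finitely often.

So from some round on no token moves. Every panel of the pattern contains a token. Every polygon introduced later is the polygon of a clean arc which meets the boundary of such a panel. Hence only finitely many cells occur in all remaining rounds. Each round treats a new block meeting the boundary of one of them, so the process stops.
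\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
For each flag in $Y$ take a node carrying a chamber through it. Join any two of these nodes by a path of bonds which changes, one at a time, the components of the set of types at which their chambers differ. Each $y\in Y$ is then the value of a single slot.

Choose a token system and run the process. By Lemma~\ref{stop} it ends with a pattern over $A$, which has the trivial lift. We go back through the rounds using Lemma~\ref{level}. Between rounds, and at the end, we lift the missing slots by Lemma~\ref{extend}, in increasing order of their values. This gives a lift $(N,B,\rho)$ over $M$ of the original pattern. Let $f(y)$ be the lift of the slot of $y$. Then $f$ fixes $Y\cap A$ and preserves incidence. Since $\rho f$ is the identity, $f$ is an embedding.

Let $\beta$ be a block outside $A$ which lies in $Y$ together with its base. The rounds of later blocks change neither the values nor the lifts of the slots of these vertices.

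Suppose that $\beta=\{u\}$ is a loose end with cell $(K,F)$. One of our nodes contains $F\cup\{u\}$, and the slot of $u$ is never exchanged. When it is lifted by Lemma~\ref{extend}, the types in $\bd K$ have been lifted at this node, and by (HF) those in $K$ have not. So $f(u)$ is a loose end with base $f(F)$.

Suppose that $\beta$ is a clean arc. Its chambers $\bd R\cup\{u_{i-1},u_i\}$ are carried by nodes of the original pattern, and consecutive ones are joined by bonds with cells $R_{u_i}$. These bonds keep the slots of all $u_i\in\beta$ bound, so they are never folded and become crossings. By Step~4, $f(\beta)$ is a clean arc whose base is the image of the base of $\beta$.
\end{proof}

\end{document}
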